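\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\vol}{vol}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lsq}{\mathsf L_2}
\newcommand{\Sob}{\mathsf H^1}
\newcommand{\Cci}{\mathsf C_{\mathrm c}^\infty}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dimG}{\dim_\Gamma}

\begin{document}

\title{Spectral gaps, covering manifolds and long cylinders}
\author{Claude}
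\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Lled\'o and Post that a
  local deformation of the metric opens any prescribed finite number
  of gaps in the spectrum of a Riemannian covering $X\to M$ with
  compact base. The deformation stretches a spherical shell in $M$ to
  a cylinder of length $L$. One Poincar\'e inequality, for a fixed
  metric, then shows that the first $n+1$ Dirichlet--Neumann intervals
  of a fundamental domain are disjoint as soon as $L$ exceeds a
  constant times $n^3$. A count of von Neumann dimensions turns this
  into $n$ spectral gaps. The proof is the same in all dimensions
  $d\ge2$ and needs no assumption on the covering group.
\end{abstract}

\maketitle

%
\section{Introduction}
%

The Laplacian on a non-compact covering $X\to M$ of a compact manifold
may have a half-line as its spectrum, as in Euclidean and hyperbolic
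space. Lled\'o and Post~\cite{LP} showed that this can always be
changed by deforming the metric, provided the covering group $\Gamma$
is residually finite: arbitrarily many \emph{spectral gaps} can be
created. By a gap we mean a bounded component of the complement of the
spectrum in $\mathbb R$. The purpose of this article is to prove their
theorem by a short and self-contained argument.

Let $D$ be a fundamental domain, and let $\lambda_k^-(g)$ and
$\lambda_k^+(g)$ be the $k$-th Neumann and Dirichlet eigenvalues of
$(D,g)$. Put
\[
  I_k(g):=[\lambda_k^-(g),\lambda_k^+(g)],\qquad
  I(g):=\bigcup_{k\in\N}I_k(g).
\]
Following \cite[Definition~3.7]{LP}, a family of metrics $(g_\eps)$
\emph{decouples} $X$ if for each $n$ there is $\eps_n$ such that
$I(g_{\eps_n})$ has at least $n+1$ components and every
$I_k(g_{\eps_n})$ meets the spectrum of $\Delta_{(X,g_{\eps_n})}$.

\subsection{Statement of the main results}

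The first result contains Main Theorem~1 of~\cite{LP}.

\begin{maintheorem}[cf.\ Section~\ref{sec:gaps}]
  \label{mthm:1}
  Let $(X,g)\to(M,g)$ be a Riemannian covering of dimension $d\ge2$
  with compact base, arbitrary covering group $\Gamma$ and fundamental
  domain $D$.
  \begin{enumerate}
  \item[(i)] For every metric $g'$ on $M$ we have
    \[
      \spec\Delta_{(X,g')}\subset I(g')\quad\text{and}\quad
      I_k(g')\cap\spec\Delta_{(X,g')}\ne\emptyset
      \quad\text{for all }k\in\N .
    \]
  \item[(ii)] Let $U\subset M$ be open and non-empty. There are smooth
    metrics $g_\eps$, $0<\eps\le1$, equal to $g$ outside $U$, and a
    constant $c>0$ such that $I_1(g_\eps),\dots,I_{n+1}(g_\eps)$ are
    pairwise disjoint whenever $\eps\le cn^{-3}$.
  \end{enumerate}
  In particular, $(g_\eps)$ decouples $X$, and
  $\spec\Delta_{(X,g_\eps)}$ has at least $n$ gaps if
  $\eps\le cn^{-3}$.
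\end{maintheorem}

The metrics in~(ii) differ from the two families used in~\cite{LP},
which are obtained by attaching small handles to a manifold $N$, or by
shrinking the complement of a domain $N$ conformally. As a supplement
we treat those families too. This recovers
\cite[Theorem~6.8]{LP} for the original metrics, and also Main
Theorems~2 and~3 of~\cite{LP}, without residual finiteness. Let
$\mathcal N(g,\lambda)$ count the components of $\spec\Delta_{(X,g)}$
that meet $[0,\lambda]$, and let $\omega_d$ be the volume of the unit
ball in $\mathbb R^d$.

\begin{maintheorem}[cf.\ Section~\ref{sec:junctions}]
  \label{mthm:2}
  For any covering group, both families $(g_\eps)$ of~\cite{LP}
  decouple $X$, and $\spec\Delta_{(X,g_\eps)}$ has at least $n$ gaps
  for all sufficiently small $\eps$. If the spectrum of $N$ is simple,
  then $\eps(\lambda)>0$ can be chosen so that
  \[
    \liminf_{\lambda\to\infty}
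    \frac{\mathcal N(g_{\eps(\lambda)},\lambda)}
         {(2\pi)^{-d}\omega_d\vol(N)\lambda^{d/2}}\ge1 .
  \]
\end{maintheorem}

\subsection{Motivation and related work}

The proof in~\cite{LP} has three parts. A convergence theorem of
Post~\cite{P} shrinks each $I_k(g_\eps)$ to an eigenvalue of $N$.
Towers of finite coverings and equivariant Laplacians place the
spectrum in $I(g_\eps)$. Finally, approximate eigenfunctions, built
separately for each family, produce spectrum between the gaps.

Residual finiteness was removed by Schoen and
Tran~\cite[Theorem~1.3]{ST}, whose result also covers non-normal
coverings. They blow up a ball in $M$ to an almost complete round
sphere. Their proof uses approximate eigenspaces, logarithmic cut-off
functions, estimates on the neck region and a separate construction of
points in the spectrum. Charalambous, Leal and Lu~\cite{CLL} approach
such results through Gromov--Hausdorff convergence and a generalised
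Weyl criterion. Thus the existence of gaps for arbitrary groups is
known, and our contribution is the proof.

Several ideas in it have a history. That identical pendant pieces open
gaps is the decoration principle of Schenker and Aizenman~\cite{SA}
for graphs; see Khrabustovskyi~\cite{K} for resonators attached to
periodic manifolds. Thin cylinders were used to \emph{join} the period
cells of an abelian covering in \cite[Theorem~1.2]{P} and
in~\cite{EP}, by way of spectral convergence theorems. The tool for
part~(i) is standard in $\Lsq$-theory: it is the $\Gamma$-dimension
of Atiyah~\cite{At}, used as in the variational principle of Efremov
and Shubin~\cite{ES}. The lower bound in~\eqref{eq:count} below
appears, for instance, in \cite[Proposition~1.2]{TCM}. We prove the
little that we need of this theory. What we believe to be new is the
direct separation of the intervals in Section~\ref{sec:construction},
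and the resulting proof of the theorem.

\subsection{An outline of the argument}

The intervals $I_k$ need not shrink to points in order to be disjoint.
Suppose that $D$ carries a cylinder of length $L=1/\eps$, closed by a
cap at its far end. At low energy, $D$ then resembles the interval
$(0,L)$. The boundary $\partial D$ lies at one end only, so the
Dirichlet condition on $D$ becomes a \emph{mixed} condition on
$(0,L)$. This suggests
\[
  I_k(g_\eps)\approx\frac{\pi^2}{L^2}
  \Bigl[(k-1)^2,\bigl(k-\tfrac12\bigr)^2\Bigr],
\]
and these intervals are disjoint. Only two one-sided bounds are
required. Sines give the upper bound for $\lambda_k^+$. Cosines and
the Poincar\'e inequality of the unstretched domain give the lower
bound for $\lambda_{k+1}^-$.

To pass from $D$ to $X$ we count spectrum per fundamental domain. This
count lies between the Dirichlet and Neumann counts. It is therefore
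constant off $I(g)$ and increases across each $I_k(g)$, which gives
both assertions of~(i) at once.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} fixes the notation.
Sections~\ref{sec:construction} and~\ref{sec:gaps} contain the whole
proof of Main Theorem~\ref{mthm:1}. The supplement on the metrics
of~\cite{LP} is Section~\ref{sec:junctions}; it is not used in that
proof.

%
\section{Geometrical preliminaries: fundamental domains and eigenvalues}
%
\label{sec:prelim}

Our setting is that of \cite[Section~2]{LP}. The manifold $X$ is
non-compact, without boundary and of dimension $d\ge2$. The discrete
group $\Gamma$ acts on it freely and properly discontinuously, with
compact quotient $M$. Metrics on $M$ are lifted to $X$ without change
of notation. We write $\|\cdot\|_\Omega$ for the $\Lsq$-norm of a
function or a $1$-form on $\Omega$. The Laplacian $\Delta_X\ge0$ is
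the operator of the form $\|du\|_X^2$ on $\Sob(X)$. It commutes with
the unitary translations $T_\gamma u:=u\circ\gamma^{-1}$.

A fundamental domain $D\subset X$ is connected, open and relatively
compact. Its translates are disjoint and their closures cover $X$. We
also regard $D$ as a dense open subset of $M$. The usual regularity of
$\partial D$ enters only through two facts, neither of which depends
on the metric: $\partial D$ has measure zero, and $\Sob(D)$ embeds
compactly into $\Lsq(D)$. (One obtains such a domain by lifting the
$d$-simplices of a smooth triangulation of $M$ along a spanning tree
of the dual graph.) In particular,
$\Lsq(X)=\bigoplus_\gamma\Lsq(\gamma D)$.

The eigenvalues $\lambda_1^\pm\le\lambda_2^\pm\le\dots$ tend to
infinity and are given by the min-max principle
\begin{equation}
  \label{eq:minmax}
  \lambda_k^\pm=\inf_{\dim F=k}\ \sup_{0\ne u\in F}
  \frac{\|du\|_D^2}{\|u\|_D^2}.
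\end{equation}
Here $F\subset\Sob(D)$ for the sign $-$, and $F\subset\Sob_0(D)$, the
closure of $\Cci(D)$, for the sign $+$. Hence
$\lambda_k^-\le\lambda_k^+$. Since $D$ is connected, $\lambda_2^->0$,
and the Poincar\'e inequality
\begin{equation}
  \label{eq:poincare}
  \lambda_2^-\|v\|_D^2\le\|dv\|_D^2
\end{equation}
holds for all $v\in\Sob(D)$ with mean zero.

%
\section{Construction of the periodic metrics}
%
\label{sec:construction}

In this section we prove Main Theorem~\ref{mthm:1}\,(ii). The group
plays no role here.

\subsection{Stretching a shell}

Choose a coordinate ball $\{|x|\le4\}\subset U\cap D$. Put $r:=|x|$,
let $d\sigma^2$ be the metric of the unit sphere $\Sph$, and consider
the shell $Z:=\{2<r<3\}$. Using a cut-off function, fix a smooth
metric $h$ on $M$ that equals $dr^2+d\sigma^2$ near $\overline Z$ and
equals $g$ outside $\{1<r<4\}$. Fix also $\beta\in\Cci((2,3))$ with
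$0\le\beta\le2$ and $\int\beta=1$. For $L:=1/\eps\ge1$ set
\[
  a(r):=1+(L-1)\beta(r),\qquad
  g_\eps:=
  \begin{cases}
    a(r)^2dr^2+d\sigma^2&\text{on }Z,\\
    h&\text{on }M\setminus Z.
  \end{cases}
\]
This is a smooth metric, and $1\le a\le2L$. The coordinate
$t:=\int_r^3a$ identifies $(Z,g_\eps)$ with the product cylinder
$(0,L)\times\Sph$. The end $t=L$ is closed by the cap $\{r\le2\}$.

\subsection{Separation of the Dirichlet--Neumann intervals}

Norms, means and eigenvalues now refer to $g_\eps$, unless $h$ is
indicated. Norms with index $h$ are taken over $(D,h)$.

\begin{lemma}
  \label{lem:outside}
  There is a constant $C>0$, independent of $\eps$, such that
  \[
    \|u\|_{D\setminus Z}^2\le CL\,\|du\|_D^2
  \]
  for all $u\in\Sob(D)$ with mean zero on $Z$.
\end{lemma}

\begin{proof}
  On $Z$ the volume element of $g_\eps$ is $a$ times that of $h$.
  Relative to the latter, the energy density is
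  $a^{-1}|\partial_ru|^2+a|d_\sigma u|^2\ge(2L)^{-1}|du|_h^2$.
  Off $Z$ the two metrics agree. Therefore
  $\|du\|_h^2\le2L\|du\|_D^2$.

  Write $u=v+m$, where the constant $m$ is the mean of $u$ on $(D,h)$.
  Then $-m$ is the mean of $v$ on $(Z,g_\eps)$, which has volume
  $L\vol_hZ$. The Cauchy--Schwarz inequality and $a\le2L$ give
  $|m|^2\le2\|v\|_h^2/\vol_hZ$. With $b:=1+2\vol_hD/\vol_hZ$,
  inequality~\eqref{eq:poincare} for the fixed metric $h$ yields
  \[
    \|u\|_{D\setminus Z}^2\le\|u\|_h^2
    =\|v\|_h^2+|m|^2\vol_hD
    \le b\|v\|_h^2
    \le\frac{2bL}{\lambda_2^-(h)}\|du\|_D^2 .\qedhere
  \]
\end{proof}

\begin{proposition}
  \label{prop:bounds}
  If $k\in\N$ and $L\ge k\pi$, then
  \[
    \lambda_k^+\le\frac{(k-\frac12)^2\pi^2}{L^2}
    \qquad\text{and}\qquad
    \lambda_{k+1}^-\ge\Bigl(\frac{L^2}{k^2\pi^2}+CL\Bigr)^{-1}.
  \]
\end{proposition}

\begin{proof}
  Let $f$ be a linear combination of the functions
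  $\sin((j-\frac12)\pi t/L)$, $1\le j\le k$. Then $f(0)=0$ and
  $\int_0^L|f'|^2\le(k-\frac12)^2\pi^2L^{-2}\int_0^L|f|^2$. Define $u$
  to be $f(t)$ on $Z$, the constant $f(L)$ on the cap, and $0$
  elsewhere. These $u$ form a $k$-dimensional subspace of $\Sob_0(D)$.
  The cap adds to the norm of $u$ but not to its energy,
  so~\eqref{eq:minmax} gives the first bound.

  The Neumann eigenvalues of $(0,L)\times\Sph$ are $(j\pi/L)^2+\mu$,
  where $j\ge0$ and $\mu$ is an eigenvalue of $\Sph$. Either $\mu=0$
  or $\mu\ge d-1\ge1\ge(k\pi/L)^2$. So the eigenfunctions with
  eigenvalue below $(k\pi/L)^2$ are spanned by $\cos(j\pi t/L)$,
  $0\le j<k$. Every $(k+1)$-dimensional subspace of $\Sob(D)$ contains
  some $u\ne0$ that is orthogonal on $Z$ to these $k$ functions. In
  particular, $u$ has mean zero on $Z$, and Lemma~\ref{lem:outside}
  gives
  \[
    \|u\|_D^2=\|u\|_Z^2+\|u\|_{D\setminus Z}^2
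    \le\Bigl(\frac{L^2}{k^2\pi^2}+CL\Bigr)\|du\|_D^2 .
  \]
  The second bound follows from~\eqref{eq:minmax}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mthm:1}\,\textup{(ii)}]
  Put $c:=1/\max\{\pi,\pi^2C\}$. Let $\eps\le cn^{-3}$ and $k\le n$,
  so that $L\ge k\pi$ and $L\ge\pi^2Ck^3$. Since
  $(k-\frac12)^{-2}-k^{-2}>k^{-3}$, we have
  \[
    \frac{L^2}{k^2\pi^2}+CL
    \le\frac{L^2}{\pi^2}\Bigl(\frac1{k^2}+\frac1{k^3}\Bigr)
    <\frac{L^2}{(k-\frac12)^2\pi^2}.
  \]
  Proposition~\ref{prop:bounds} now shows that
  \begin{equation}
    \label{eq:separated}
    \lambda_k^+(g_\eps)<\lambda_{k+1}^-(g_\eps),\qquad k=1,\dots,n.
  \end{equation}
  Hence $I_1(g_\eps),\dots,I_{n+1}(g_\eps)$ are pairwise disjoint.
\end{proof}

%
\section{Spectral gaps for arbitrary groups}
%
\label{sec:gaps}

Fix any metric on $M$. We prove Main Theorem~\ref{mthm:1}\,(i) and
then deduce the existence of gaps.

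\subsection{Dimension per fundamental domain}

We write $\one_D$ for multiplication by the indicator function of $D$,
and $\|\cdot\|_\HS\in[0,\infty]$ for the Hilbert--Schmidt norm.

\begin{definition}
  Let $V\subset\Lsq(X)$ be a closed subspace, invariant under all
  $T_\gamma$, with orthogonal projection $P_V$. Its
  \emph{$\Gamma$-dimension} is $\dimG V:=\|P_V\one_D\|_\HS^2$.
\end{definition}

This number is additive on orthogonal sums. It vanishes only for
$V=0$, because $P_V\one_D=0$ implies $P_V\one_{\gamma D}=0$ for all
$\gamma$. For a finite-dimensional $F\subset\Lsq(D)$ we have
$\dimG\bigoplus_\gamma T_\gamma F=\dim F$.

\begin{lemma}
  \label{lem:dim}
  If $V$ and $W$ are closed invariant subspaces with
  $V\cap W^\perp=0$, then $\dimG V\le\dimG W$.
\end{lemma}

\begin{proof}
  The operator $P_WP_V$ has kernel $V^\perp$. The partial isometry $S$
  in its polar decomposition therefore satisfies $S^*S=P_V$ and
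  $SS^*\le P_W$. Like $P_WP_V$, it commutes with all $T_\gamma$. Thus
  \[
    \dimG V=\|S\one_D\|_\HS^2
    =\sum_\gamma\|\one_{\gamma D}S\one_D\|_\HS^2
    =\sum_\gamma\|\one_DS\one_{\gamma^{-1}D}\|_\HS^2
    =\|S^*\one_D\|_\HS^2,
  \]
  and the last term is at most $\|P_W\one_D\|_\HS^2=\dimG W$.
\end{proof}

\subsection{Dirichlet--Neumann bracketing}

Let $E(\lambda)$ be the spectral subspace of $\Delta_X$ for
$(-\infty,\lambda]$, and put
$\nu^\pm(\lambda):=\#\{k\mid\lambda_k^\pm\le\lambda\}$.

\begin{proposition}
  For all $\lambda\in\mathbb R$ we have
  \begin{equation}
    \label{eq:count}
    \nu^+(\lambda)\le\dimG E(\lambda)\le\nu^-(\lambda).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $F^\pm\subset\Lsq(D)$ be spanned by the Dirichlet, respectively
  Neumann, eigenfunctions with eigenvalue at most $\lambda$. The space
  $E^\pm:=\bigoplus_\gamma T_\gamma F^\pm$ has $\Gamma$-dimension
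  $\nu^\pm(\lambda)$.

  Both $E^+$ and $E(\lambda)$ lie in $\Sob(X)$, and their elements
  satisfy $\|du\|_X^2\le\lambda\|u\|_X^2$. For $E^+$ this is seen by
  extending Dirichlet eigenfunctions by zero and summing over the
  translates of $D$. On the other hand, a non-zero $u\in\Sob(X)$
  satisfies $\|du\|_X^2>\lambda\|u\|_X^2$ if it is orthogonal to
  $E(\lambda)$ or to $E^-$. In the first case use the spectral theorem
  for $\Delta_X$. In the second, expand $u$ in Neumann eigenfunctions
  on each $\gamma D$ and sum. Consequently
  \[
    E^+\cap E(\lambda)^\perp=0\qquad\text{and}\qquad
    E(\lambda)\cap(E^-)^\perp=0,
  \]
  and Lemma~\ref{lem:dim} gives both inequalities.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mthm:1}\,\textup{(i)}]
  The set $I=\bigcup_kI_k$ is closed, since $\lambda_k^-\to\infty$.
  Suppose that $[s,s']$ does not meet $I$. Then $\lambda_k^-\le s'$
  implies $\lambda_k^+<s$, so~\eqref{eq:count} gives
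  \[
    \dimG E(s')\le\nu^-(s')\le\nu^+(s)\le\dimG E(s)<\infty .
  \]
  Hence $E(s')\ominus E(s)$ has $\Gamma$-dimension zero and is
  trivial. So $(s,s')$ contains no spectrum, which proves
  $\spec\Delta_X\subset I$.

  For $s<\lambda_k^-$ the same bounds give
  $\dimG E(s)\le k-1<\dimG E(\lambda_k^+)$. Thus the spectrum meets
  $(s,\lambda_k^+]$. As it is closed, letting $s\uparrow\lambda_k^-$
  shows that it meets $I_k$.
\end{proof}

\subsection{Existence of the gaps}
\label{ssec:existence}

\begin{proof}[End of the proof of Main Theorem~\ref{mthm:1}]
  Let $\eps\le cn^{-3}$. By~(i), we can pick a point $\mu_k$ of
  $\spec\Delta_{(X,g_\eps)}$ in each $I_k(g_\eps)$.
  By~\eqref{eq:separated}, for each $k\le n$ the interval
  $(\lambda_k^+,\lambda_{k+1}^-)$ is non-empty and lies between
  $\mu_k$ and $\mu_{k+1}$. It is disjoint from $I(g_\eps)$, and hence
  from the spectrum. So $\mu_1,\dots,\mu_{n+1}$ lie in different
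  components of $I(g_\eps)$, and also of the spectrum. The family
  decouples $X$, and there are at least $n$ gaps.
\end{proof}

\begin{remark}
  The ordinary dimension of an invariant subspace $V$ is
  $\sum_\gamma\|P_V\one_{\gamma D}\|_\HS^2=|\Gamma|\dimG V$, which is
  infinite unless $V=0$. So the spectrum is purely essential, and the
  gaps are gaps in the essential spectrum.
\end{remark}

%
\section{Shrinking junctions and asymptotic behaviour}
%
\label{sec:junctions}

We turn to the two families of \cite[Section~3]{LP}. The properties
that we use are the following.

\begin{enumerate}
\item[(A)] \textbf{Small handles.} Let $N$ be a closed Riemannian
  manifold, and let $R_\eps$ be $N$ with the $\eps$-balls around
  finitely many points $x_i$ removed. The domain $(D,g_\eps)$ consists
  of $R_\eps$ and a half-handle of size $\eps$ on each boundary
  sphere. This means that the union of the half-handle and the annulus
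  $A_{i,\eps}:=B_{2\eps}(x_i)\setminus B_\eps(x_i)$, rescaled by
  $1/\eps$, is uniformly bi-Lipschitz to $(0,2)\times\Sph$, with
  $A_{i,\eps}$ corresponding to $(1,2)\times\Sph$.
\item[(B)] \textbf{Conformal shrinking.} Let $d\ge3$, and let $N$ be a
  smooth domain with $\overline N\subset D$. The metric is
  $g_\eps=\rho_\eps^2g$, where $\eps\le\rho_\eps\le1$, with
  $\rho_\eps=1$ on $N$ and $\rho_\eps=\eps$ at distance at least
  $\eps^d$ from $N$. Here we put $R_\eps:=N$.
\end{enumerate}

Let $\lambda_k(N)$ be the eigenvalues of $N$, with the Neumann
condition in case~(B). The next statement is due to Post~\cite{P}; see
\cite[Theorem~3.1]{LP}. For completeness we prove it by a compactness
argument of the kind familiar from~\cite{RT,CF,An}.

\begin{proposition}
  \label{prop:convergence}
  In both cases $\lambda_k^\pm(g_\eps)\to\lambda_k(N)$ as $\eps\to0$.
\end{proposition}

\begin{proof}
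  \emph{Upper bound.} Let $F$ be a $k$-dimensional space of smooth
  functions on $\overline N$, vanishing near the $x_i$ in case~(A).
  Such functions are dense in $\Sob(N)$, because points have zero
  capacity for $d\ge2$. Embed $F$ linearly into $\Cci(D)$: extend by
  zero in case~(A), and by an extension independent of $\eps$ in
  case~(B). The energy and the norm on $F$ converge to those of $N$.
  In case~(A) they agree for small $\eps$. In case~(B) the weights
  $\rho_\eps^{d-2}$ and $\rho_\eps^d$ tend boundedly to the indicator
  function of $\overline N$. Thus~\eqref{eq:minmax} gives
  $\limsup\lambda_k^+(g_\eps)\le\lambda_k(N)$.

  \emph{No loss of mass.} Let $u_\eps$ be bounded in $\Sob(D,g_\eps)$
  along a sequence $\eps\to0$. We claim that, along a subsequence,
  there are functions $w_\eps$, equal to $u_\eps$ on $R_\eps$, which
  converge weakly in $\Sob(N)$ and strongly in $\Lsq(N)$, and that
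  $\|u_\eps\|_{D\setminus R_\eps}\to0$. We use the Poincar\'e
  inequality in the form
  \begin{equation}
    \label{eq:poincare2}
    \|u\|_\Omega^2\le C'\bigl(\|du\|_\Omega^2+\|u\|_{\Omega'}^2\bigr),
  \end{equation}
  valid for a fixed connected $\Omega$ with compact Sobolev embedding
  and a non-empty open $\Omega'\subset\Omega$.

  In case~(A), extend $u_\eps$ from $A_{i,\eps}$ into $B_\eps(x_i)$:
  subtract its mean on the annulus, apply a rescaled copy of a fixed
  Sobolev extension operator, and add the mean back. By scaling and
  the Poincar\'e inequality on the annulus, the resulting $w_\eps$ are
  bounded in $\Sob(N)$. Rellich's theorem provides the subsequence.
  Strong convergence implies $\|w_\eps\|_{B_{2\eps}(x_i)}\to0$. Now
  \eqref{eq:poincare2} on $(0,2)\times\Sph$ gives, after scaling,
  \[
    \|u_\eps\|_{D\setminus R_\eps}^2\le
    C''\Bigl(\eps^2\|du_\eps\|_D^2
      +\sum_i\|w_\eps\|_{A_{i,\eps}}^2\Bigr)\longrightarrow0 .
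  \]

  In case~(B), let $w_\eps$ be the restriction of $u_\eps$ to $N$, and
  use Rellich's theorem again. Since $\rho_\eps\ge\eps$,
  inequality~\eqref{eq:poincare2} for $N\subset(D,g)$ gives
  $\|u_\eps\|_{\Sob(D,g)}^2=O(\eps^{2-d})$. The layer of width
  $\eps^d$ around $N$ contributes
  $O(\eps^d)\|u_\eps\|_{\Sob(D,g)}^2$ to
  $\|u_\eps\|_{D\setminus N}^2$, by the trace inequality on
  hypersurfaces parallel to $\partial N$. The rest of $D\setminus N$
  obeys the same bound, since $\rho_\eps^d=\eps^d$ there. So
  $\|u_\eps\|_{D\setminus N}^2=O(\eps^2)$, and the claim is proved.

  \emph{Lower bound.} Take a sequence $\eps\to0$ along which
  $\lambda_k^-(g_\eps)$ tends to its lower limit $\ell$. This limit is
  finite by the upper bound. Apply the claim to the first $k$
  orthonormal Neumann eigenfunctions. Their limits are orthonormal in
  $\Lsq(N)$. By weak lower semicontinuity, every $w$ in their span
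  satisfies $\|dw\|_{R_\delta}^2\le\ell\|w\|_N^2$ for each small
  $\delta>0$. Letting $\delta\to0$ and using the min-max principle on
  $N$, we get $\lambda_k(N)\le\ell$. Since
  $\lambda_k^-\le\lambda_k^+$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mthm:2}]
  There are infinitely many $k$ with $\lambda_k(N)<\lambda_{k+1}(N)$.
  For any $n$ of them, Proposition~\ref{prop:convergence} gives
  $\lambda_k^+(g_\eps)<\lambda_{k+1}^-(g_\eps)$ once $\eps$ is small.
  As in Subsection~\ref{ssec:existence}, the family decouples $X$ and
  there are at least $n$ gaps.

  Suppose that the spectrum of $N$ is simple, and let $m(\lambda)$ be
  the number of its eigenvalues below $\lambda$. For sufficiently
  small $\eps=\eps(\lambda)$, the first $m(\lambda)$ intervals
  $I_k(g_\eps)$ are disjoint and lie in $[0,\lambda)$. Main
  Theorem~\ref{mthm:1}\,(i) then gives
  $\mathcal N(g_\eps,\lambda)\ge m(\lambda)$. Weyl's law
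  $m(\lambda)\sim(2\pi)^{-d}\omega_d\vol(N)\lambda^{d/2}$ finishes the
  proof.
\end{proof}

\begin{remark}
  If $\Gamma$ has a positive Kadison constant, then
  $\mathcal N(g,\lambda)<\infty$ for every metric $g$ on $M$ and every
  $\lambda$, by the theorem of Br\"uning and Sunada~\cite{BS,Su}. By
  Main Theorem~\ref{mthm:1}\,(i), $\mathcal N(g_\eps,\lambda)$ takes
  arbitrarily large values for any decoupling family. Together these
  facts give Main Theorem~3 of~\cite{LP}, again without residual
  finiteness.
\end{remark}

%
\section{Conclusions}
%

The existence of many gaps on a covering rests on two elementary
facts. The Neumann and mixed eigenvalues of an interval interlace
strictly, and an injective equivariant operator cannot lower the
$\Gamma$-dimension. Neither depends on the structure of $\Gamma$, so
the amenable, non-residually finite example left open in
\cite[Subsection~8.3]{LP} is included.

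The metrics of Section~\ref{sec:construction} have curvature bounded
independently of $\eps$, since only the length of a product cylinder
varies. In exchange, the volume of $M$ grows like $1/\eps$, and the
first $n$ gaps open at energies of order at most $n^2\eps^2$. For the
rescaled metrics $\eps^2g_\eps$ these energies stay bounded, and the
junctions between the translates of $D$ have size of order $\eps$, as
in~\cite{LP}. Like the earlier constructions, ours provides finitely
many gaps for each metric. It does not decide whether a single
periodic metric in dimension $d\ge2$ can have infinitely many.

\begin{thebibliography}{99}

\bibitem{An} C.~Ann\'e, \emph{Spectre du laplacien et \'ecrasement
  d'anses}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987),
  271--280.

\bibitem{At} M.~F. Atiyah, \emph{Elliptic operators, discrete groups
  and von Neumann algebras}, Ast\'erisque \textbf{32--33} (1976),
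  43--72.

\bibitem{BS} J.~Br\"uning and T.~Sunada, \emph{On the spectrum of
  periodic elliptic operators}, Nagoya Math. J. \textbf{126} (1992),
  159--171.

\bibitem{CLL} N.~Charalambous, H.~Leal and Z.~Lu, \emph{Spectral gaps
  on complete Riemannian manifolds}, Contemp. Math. \textbf{756},
  Amer. Math. Soc., 2020.

\bibitem{CF} I.~Chavel and E.~A. Feldman, \emph{Spectra of manifolds
  with small handles}, Comment. Math. Helv. \textbf{56} (1981),
  83--102.

\bibitem{ES} D.~V. Efremov and M.~A. Shubin, \emph{Spectrum
  distribution function and variational principle for automorphic
  operators on hyperbolic space}, S\'eminaire \'Equations aux
  D\'eriv\'ees Partielles 1988--1989, \'Ecole Polytechnique,
  Palaiseau.

\bibitem{EP} P.~Exner and O.~Post, \emph{Convergence of spectra of
  graph-like thin manifolds}, J. Geom. Phys. \textbf{54} (2005),
  77--115.

\bibitem{K} A.~Khrabustovskyi, \emph{Periodic Riemannian manifold with
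  preassigned gaps in spectrum of Laplace--Beltrami operator},
  J. Differential Equations \textbf{252} (2012), 2339--2369.

\bibitem{LP} F.~Lled\'o and O.~Post, \emph{Existence of spectral gaps,
  covering manifolds and residually finite groups}, Rev. Math. Phys.
  \textbf{20} (2008), 199--231; arXiv:math-ph/0503005.

\bibitem{P} O.~Post, \emph{Periodic manifolds with spectral gaps},
  J. Differential Equations \textbf{187} (2003), 23--45;
  arXiv:math-ph/0207017.

\bibitem{RT} J.~Rauch and M.~Taylor, \emph{Potential and scattering
  theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18}
  (1975), 27--59.

\bibitem{SA} J.~H. Schenker and M.~Aizenman, \emph{The creation of
  spectral gaps by graph decoration}, Lett. Math. Phys. \textbf{53}
  (2000), 253--262; arXiv:math-ph/0008013.

\bibitem{ST} R.~Schoen and H.~Tran, \emph{Complete manifolds with
  bounded curvature and spectral gaps}, J. Differential Equations
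  \textbf{261} (2016), 2584--2606; arXiv:1510.05046.

\bibitem{Su} T.~Sunada, \emph{Group $C^*$-algebras and the spectrum of
  a periodic Schr\"odinger operator on a manifold}, Canad. J. Math.
  \textbf{44} (1992), 180--193.

\bibitem{TCM} R.~Todor, I.~Chiose and G.~Marinescu,
  \emph{$L^2$-Riemann--Roch inequalities for covering manifolds},
  arXiv:math/0002049.

\end{thebibliography}

\end{document}
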